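\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\fraks}{{\mathfrak s}}
\newcommand{\pH}{{^p \! H}}
\newcommand{\IC}{{\mathrm{IC}}}
\newcommand{\Pic}{{\mathit{Pic}}}
\newcommand{\Stab}{{\mathit{Stab}}}
\newcommand{\wid}{{\mathit{width}}}

\begin{document}

\title[A Noether-Lefschetz theorem for translates]{A Noether-Lefschetz theorem for translates of ample divisors on abelian varieties}
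\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We intersect a smooth subvariety of general type in a complex abelian variety with a very general translate of a smooth ample divisor. We show that the vanishing cohomology of a positive-dimensional such intersection contains no Hodge classes, with a single exception up to isogeny: two translates of a theta divisor on an abelian fourfold, where Kr\"amer found the lattice $E_6$. We also show that for every non-hyperelliptic curve the Galois group of the difference morphism is the full symmetric group.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $X$ be a complex abelian variety of dimension $g\geq 4$ and $D\subset X$ a smooth ample divisor. Such a divisor need not move in a linear system, but it always moves in the $g$-dimensional family of its translates $D_x = D+x$. For a smooth subvariety $Z\subset X$ one may therefore ask whether the intersections
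\[
 Y_x \;=\; Z\cap D_x
\]
satisfy the Noether-Lefschetz theorem: If the point $x\in X(\bbC)$ is very general, does every Hodge class on $Y_x$ come from $Z$? Kr\"amer~\cite{Kr} has shown that the answer can be negative. If $g=4$ and $Z=D$ is a smooth theta divisor, then the cohomology of the surfaces $Y_x$ contains a variation of Hodge structures of type $(1,1)$ whose stalks are rescaled $E_6$ lattices. The main goal of this paper is to prove that up to isogeny there is no other example, for any abelian variety, any polarization and any smooth subvariety of general type.

\medskip

We work in a slightly more general setting, which is kept until section~\ref{sec:vhs}. Let $Z$ be a smooth connected projective variety of dimension $d\geq 2$ and
\[
 f: \quad Z \;\longrightarrow\; X
\]
a finite morphism whose image is of general type. Equivalently, the group of translations preserving the image is finite. If $d=g-1$, we assume that $f$ is a closed embedding. For general $x$ the preimage $Y_x=f^{-1}(D_x)$ is smooth of dimension $m=d-1$, and its {\em vanishing cohomology} is the orthocomplement
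\[
 \bbV_x \;=\; H^m(Z,\bbQ)^\perp \;\subseteq\; H^m(Y_x,\bbQ).
\]
We call $(Z,D)$ a {\em theta pair} if $D$ is the preimage of a theta divisor under an isogeny from $X$ to a principally polarized abelian variety and $Z$ is a translate of $D$.

\begin{thm} \label{thm:NL}
For very general $x\in X(\bbC)$ the vanishing cohomology $\bbV_x$ contains a non-zero Hodge class if and only if $g=4$ and $(Z,D)$ is a theta pair.
\end{thm}

Here only the point $x$ is very general. There is no genericity assumption on $X$, $Z$ or $D$, and no positivity assumption beyond ampleness. For threefolds we obtain the theorem in its traditional form.

\begin{cor} \label{cor:pic}
If $d=3$ and $(Z,D)$ is not a theta pair, then for very general $x$ the restriction map $\Pic(Z)\to \Pic(Y_x)$ is an isomorphism.
\end{cor}

Theorem~\ref{thm:NL} will be deduced from the following statement about arbitrary Hodge substructures, which is meaningful also when $m$ is odd. It says that outside the case of theta pairs, no part of the vanishing cohomology has positive coniveau.

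\begin{thm} \label{thm:level}
Let $x\in X(\bbC)$ be very general and $H\subseteq \bbV_x$ a non-zero rational Hodge substructure.
\smallskip
\begin{enumerate}
\item[\em (a)] If $(Z,D)$ is not a theta pair, then $H^{m,0}\neq 0$. \smallskip
\item[\em (b)] If $(Z,D)$ is a theta pair, then $H^{m,0}\oplus H^{m-1,1}\neq 0$.
\end{enumerate}
\end{thm}

The classical Noether-Lefschetz theorems, such as those of Moishezon~\cite{Mo} and of Ravindra and Srinivas~\cite{RS}, concern linear systems. For a very ample linear system one uses that the dual variety is irreducible and that a general tangent hyperplane section has at most one node, so that the vanishing cycles form a single orbit. Both properties can fail for translates. Their singular members are parametrized by the fibre product of two Gauss maps, over which one has little control.

\medskip

Let us briefly indicate what replaces these properties. As in~\cite{Kr} we realize the vanishing cohomology inside a convolution product of perverse sheaves, which by Kr\"amer and Weissauer~\cite{KW} corresponds to a tensor product of two representations of a reductive group. Lawrence and Sawin~\cite{LS} have shown that the divisor gives the standard representation of a classical group. About the group attached to $Z$ we need no information at all. Instead we use that the Hodge decomposition on twisted cohomology comes from an element of the Lie algebra, an idea that goes back to~\cite{LS} and has been developed by Kr\"amer, Lehn and Maculan~\cite{KLM}. In section~\ref{sec:grading} we observe that the eigenvalues of this element on any non-trivial representation of the classical group are too far apart to occur in the cohomology of a variety of dimension $d<g-1$. So the two groups are independent unless $Z$ is a translate of $\pm D$, and this last case reduces to a look at the symmetric and alternating square.

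\medskip

For singular divisors there are further sources of finite monodromy. On a Jacobian fourfold the local system studied in~\cite{Kr} degenerates to the one defined by the difference morphism of the curve. For a general curve of even genus it is shown in loc.~cit.~that the Galois group of this morphism is alternating or symmetric, and it is left open which case occurs. In section~\ref{sec:diff} we settle this for all non-hyperelliptic curves. We write $C_a$ for the $a$-fold symmetric product of a curve $C$.

\begin{thm} \label{thm:diff}
Let $C$ be a smooth projective non-hyperelliptic curve of genus $g=a+b\geq 3$, with $a,b\geq 1$. Then the Galois group of the difference morphism $C_a\times C_b\to \Pic^{a-b}(C)$ is the full symmetric group on $\tbinom{g}{a}$ letters.
\end{thm}

Our results fall short of a complete description of intersections of translates in two respects. We do not treat two subvarieties that both have codimension at least two, and in the setting of theorem~\ref{thm:NL} we do not determine the Zariski closure of the monodromy group.

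\medskip

\section{Intersections of translates} \label{sec:intersections}

Put $E=-D$ and consider the addition morphism
\[
 s: \quad Z\times E \;\longrightarrow\; X, \quad (z,y)\;\mapsto\; f(z)+y.
\]
The first projection identifies its fibre over $x$ with $Y_x=f^{-1}(D_x)$. By generic smoothness $s$ is smooth over a Zariski-open dense subset $U\subset X$, and for $x\in U(\bbC)$ the fibre $Y_x$ is a smooth ample divisor on $Z$.

\begin{lem} \label{lem:invariants}
The spaces $\bbV_x$ are the stalks of a polarizable variation of Hodge structures $\bbV$ of weight $m$ on $U$, which has no non-zero monodromy invariants.
\end{lem}

{\em Proof.} The weak and hard Lefschetz theorems give a decomposition
\[
 H^m(Y_x,\bbQ) \;=\; H^m(Z,\bbQ)\oplus \bbV_x
\]
of Hodge structures that is flat in $x$. By the global invariant cycle theorem the invariants are the image of $H^m(Z\times E,\bbQ)$. Since $m\leq g-2$, the weak Lefschetz theorem for $E\subset X$ identifies this last group with $H^m(Z\times X,\bbQ)$. But the embedding of $Y_x$ in $Z\times X$ factors over the morphism $Z\to Z\times X$, $z\mapsto (z,x-f(z))$. Hence all invariants lie in $H^m(Z,\bbQ)$. \qed

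\medskip

The following standard argument reduces our theorems to a question about subvariations.

\begin{lem} \label{lem:spread}
Let $x\in U(\bbC)$ be very general. Then any rational Hodge substructure $H\subseteq \bbV_x$ lies in the stalk of a subvariation $\bbW\subseteq \bbV$ in which only the Hodge types of $H$ occur.
\end{lem}

{\em Proof.} Trivialize $\bbV$ on the universal cover $\tilde{U}$ of $U$. A rational subspace of the stalk is a Hodge substructure iff the polarization is non-degenerate on it and the orthogonal projector onto it preserves the Hodge filtration. So each of the countably many rational subspaces is a Hodge substructure on a closed analytic subset of $\tilde{U}$. Take $x$ outside the images of those subsets that are different from $\tilde{U}$. Then $H$ defines a subvariation on $\tilde{U}$. Its translates under the deck transformations are subvariations with the same Hodge numbers, and their sum descends to $U$. \qed

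\medskip

\section{Negligible constituents} \label{sec:negligible}

For a smooth variety $T$ we put $\delta_T=\bbC_T[\dim T]$. The convolution $P*Q$ of two constructible complexes on $X$ is the direct image of $P\boxtimes Q$ under the group law, so
\[
 (f_*\delta_Z)*\delta_E \;=\; Rs_*\,\delta_{Z\times E}.
\]
By the decomposition theorem~\cite{BBD} the intermediate extension $\IC(\bbV)$ of $\bbV_\bbC[g]$ is a direct summand of this complex. Since $f$ is finite, $f_*\delta_Z$ is a semisimple perverse sheaf all of whose simple summands have support $f(Z)$.

\medskip

A complex is called {\em negligible} if all simple subquotients of its perverse cohomology sheaves have Euler characteristic zero. We will use the following facts from~\cite{KW}, \cite{Sch}, \cite{We1} and~\cite{We2}, see also the account in~\cite[sect.~3]{JKLM}.
\smallskip
\begin{itemize}
\item[(T1)] A simple perverse sheaf is negligible iff it has the form $L_0\otimes p^*M[b]$, where $L_0$ is a local system of rank one, $p: X\to X/B$ is the quotient by an abelian subvariety of dimension $b>0$, and $M$ is a simple perverse sheaf on $X/B$. The convolution of a negligible complex with any complex is negligible. For perverse sheaves $P,Q$ and $i\neq 0$ the sheaf $\pH^i(P*Q)$ is negligible. \smallskip
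\item[(T2)] Modulo negligible objects, the convolution powers of a semisimple perverse sheaf $P$ and of its dual generate the tensor category of representations of a reductive group $G(P)$. A fibre functor is $V(-)=H^0(X,-\otimes L)$ for a very general local system $L$ of rank one, which may be chosen unitary. For such $L$ the cohomology in non-zero degrees vanishes. One-dimensional representations correspond to skyscraper sheaves. \smallskip
\item[(T3)] Twisting by a local system of rank one and taking direct images under homomorphisms both commute with convolution. A twist does not change $G(P)$, and the direct image under an isogeny does not change its identity component. For the multiplication $[N]: X\to X$ by a sufficiently divisible integer, the group $G([N]_*P)$ is connected.
\end{itemize}
\smallskip
Our first task is to see that no part of $\bbV$ is lost when negligible objects are discarded. The next lemma is a variant of a result for theta divisors in~\cite[sect.~8]{Kr}.

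\begin{lem} \label{lem:clean}
No simple summand of $\IC(\bbV)$ is negligible.
\end{lem}

{\em Proof.} Suppose that $L_0\otimes p^*M[b]$ is such a summand, with notations as in (T1). Enlarging $B$ we may assume that $M$ is not negligible. Put
\[
 K_Z \;=\; Rp_*(L_0^{-1}\otimes f_*\delta_Z) \quad\textnormal{and}\quad K_E \;=\; Rp_*(L_0^{-1}\otimes \delta_E).
\]
Then $M$ is a direct summand of $\pH^{-b}(K_Z*K_E)$. Since $f(Z)$ is not stable under $B$, no non-zero perverse subsheaf of $L_0^{-1}\otimes f_*\delta_Z$ is a pull-back from $X/B$. By~\cite[sect.~4.2]{BBD} this implies
\[
 \pH^i(K_Z) \;=\; 0 \quad\textnormal{for}\quad i\leq -b.
\]
On the other hand $X\setminus E$ is affine. So Artin's vanishing theorem for the morphism $X\setminus E\to X/B$ and the excision sequence give
\[
 \pH^i(K_E) \;\cong\; \pH^{i-1}(Rp_*L_0^{-1}[g]) \quad\textnormal{for}\quad i<0.
\]
The right hand side is a shifted local system on $X/B$. It is negligible if $B\neq X$, and it is zero if $B=X$ and $L_0$ is non-trivial. In both cases $\pH^{-b}(K_Z*K_E)$ is negligible by (T1), a contradiction. In the remaining case our summand is $\delta_X$, which is excluded by lemma~\ref{lem:invariants}. \qed

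\medskip

\section{The Hodge grading} \label{sec:grading}

Fix an integer $N>0$ which annihilates the stabilizers of $E$ and $f(Z)$ and is so divisible that for
\[
 P_Z \;=\; [N]_*f_*\delta_Z \quad\textnormal{and}\quad P_E \;=\; [N]_*\delta_E
\]
the group $G=G(P_Z\oplus P_E)$ is connected. Let $\frakg$ be the Lie algebra of its derived group. Every irreducible representation of $G$ is then irreducible under $\frakg$. Fix a very general unitary local system $L$ as in (T2). The faithful representation
\[
 \Omega \;=\; V(P_Z)\oplus V(P_E) \;=\; H^d(Z,L)\oplus H^{g-1}(E,L)
\]
has a Hodge decomposition, where the pull-backs of $L$ are again denoted by $L$. Let $h$ be the operator that acts by the scalar $p$ on classes of type $(p,q)$. We let it act on tensor products as a derivation. For a non-zero $h$-stable space $W$ we denote by $\wid(W)$ the difference between the largest and the smallest eigenvalue of $h$ on $W$.

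\medskip

In what follows we use Saito's theory of polarizable Hodge modules~\cite{Sa}, with complex coefficients as in~\cite{PPS}. The sheaves $P_Z$ and $P_E$ are intermediate extensions of local systems of Hodge type $(0,0)$, so all their simple summands underlie Hodge submodules. Hence the corresponding subspaces of $\Omega$ are stable under $h$.

\begin{lem} \label{lem:width}
For all simple summands $Q\subseteq P_Z$ and $A\subseteq P_E$ we have
\[
 \wid(V(Q)) \;=\; d \quad\textnormal{\em and}\quad \wid(V(A)) \;=\; g-1.
\]
\end{lem}

{\em Proof.} The second claim is a special case of the first. For the first one we must show that the types $(d,0)$ and $(0,d)$ occur in $V(Q)$. By complex conjugation it suffices to treat the former. The part of type $(d,0)$ is $H^0(X,\calF\otimes_\bbC L)$, where $\calF$ is the non-zero direct summand of $[N]_*f_*\omega_Z$ cut out by a projector onto $Q$. By Chen and Jiang~\cite{CJ}, the direct image of the canonical sheaf under a generically finite morphism to an abelian variety is a direct sum of torsion twists of pull-backs of $M$-regular sheaves from quotients by abelian subvarieties. In our case each non-zero summand has support $[N]f(Z)$, whose stabilizer is finite. So all these abelian subvarieties are trivial and $\calF$ is $M$-regular. Such a sheaf is continuously globally generated~\cite{PP}, hence all its twists by points of $\Pic^0(X)$ have non-zero sections. \qed

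\medskip

The next lemma is the form in which we need the Hodge cocharacter of~\cite{LS} and~\cite{KLM}. We include the short argument.

\begin{lem} \label{lem:cocharacter}
There is a semisimple element $h_0\in \frakg$ such that $h-h_0$ acts by a scalar on $V(Q)$ for every simple summand $Q$ of $P_Z$ or $P_E$.
\end{lem}

{\em Proof.} By the K\"unneth formula and Poincar\'e duality, any tensor product of copies of $\Omega$ and its dual is a direct sum of spaces $H^{\dim T}(T,L)$, where $T$ is a product of copies of $Z$ and $E$ with a morphism $u: T\to X$ given by a signed sum. This identification respects the Hodge decompositions up to a Tate twist. The $G$-invariants in such a space are given by the summand of $\pH^0(Ru_*\delta_T)$ with strict support in the origin. This summand underlies a Hodge submodule, so the space of invariants is stable under $h$.

\medskip

A reductive subgroup of the general linear group of $\Omega$ is the group of all elements that fix its tensor invariants~\cite[prop.~3.1]{De}. It follows that the one-parameter group generated by $h$ normalizes $G$. Thus $h$ induces a semisimple derivation of the semisimple Lie algebra $\frakg$, which is the inner derivation for a semisimple element $h_0$. Then $h-h_0$ commutes with $\frakg$, and we conclude by Schur's lemma. \qed

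\medskip

Let us now describe the summands of $P_E$. The smooth ample divisor $E'=E/\Stab(E)$ on $X'=X/\Stab(E)$ has trivial stabilizer. Put
\[
 \chi \;=\; \chi(X',\calO_{X'}(E')) \quad\textnormal{and}\quad n\;=\; g!\cdot \chi.
\]
So $\chi=1$ iff $E'$ is a theta divisor. The isogeny $[N]$ factors over an isogeny $q: X'\to X$, which maps $E'$ birationally onto its image. Hence the simple summands of $P_E$ are the sheaves $A=q_*(\delta_{E'}\otimes L_0)$, where $L_0$ runs through the local systems of rank one on $X'$ that become trivial on $X$. We use the following result from~\cite[sect.~3]{LS}.

\begin{thm}[Lawrence, Sawin] \label{thm:LS}
Let $E'$ be a smooth ample divisor with trivial stabilizer on a complex abelian variety of dimension $g\geq 4$, and $n=(E')^g$. Then $G(\delta_{E'})$ contains one of the groups $\mathit{Sl}_n(\bbC)$, $\mathit{Sp}_n(\bbC)$, $\mathit{SO}_n(\bbC)$ as a normal subgroup, acting on $V(\delta_{E'})$ via the standard representation.
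\end{thm}

By (T3) it follows that $\frakg$ acts on $V(A)$ through a single simple ideal
\[
 \fraks \;\in\; \{\, \mathfrak{sl}_n,\; \mathfrak{sp}_n,\; \mathfrak{so}_n \,\}
\]
in its standard representation. Let $h_\fraks$ be the component of $h_0$ in this ideal, and denote by $a_1\geq \cdots\geq a_n$ its eigenvalues on $V(A)$. Since the twisted cohomology of $E'$ is concentrated in the middle degree, the Hodge numbers of $V(A)$ are
\[
 h^{p,g-1-p} \;=\; (-1)^{g-1-p}\cdot \chi(E',\Omega^p_{E'}).
\]
They are symmetric by Serre duality, so $a_i=-a_{n+1-i}$. From $\omega_{E'}=\calO_{E'}(E')$ and from the exact sequence
\[
 0\longrightarrow \calT_{E'}\otimes\omega_{E'} \longrightarrow \calO_{E'}(E')^{g}\longrightarrow \calO_{E'}(2E')\longrightarrow 0
\]
one obtains the two largest eigenvalues and their multiplicities.
\smallskip
\begin{equation} \label{eq:table}
\begin{array}{r|cc}
 \textnormal{eigenvalue} & \;\;(g-1)/2\;\; & (g-3)/2 \\ \hline
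 \textnormal{multiplicity} & \chi & \;\;(2^g-g-1)\cdot\chi\;\; \rule{0em}{1.1em}
\end{array}
\medskip
\end{equation}

\begin{lem} \label{lem:gap}
On any non-trivial irreducible representation of $\fraks$ the largest and the smallest eigenvalue of $h_\fraks$ differ by at least $g-1$. Equality holds only for the standard representation and its dual.
\end{lem}

{\em Proof.} Choose a Weyl chamber containing $h_\fraks$. For the representation of highest weight $\nu$ the difference in question is $(\nu+\nu^*)(h_\fraks)$, where $\nu^*$ is the highest weight of the dual. This is additive in $\nu$, so it suffices to consider the fundamental weights. Put $r=n/2\geq 12$. Apart from the half-spin representations, each fundamental representation has the same extreme weights as the $k$-th exterior power of the standard representation or of its dual, for some $k\leq r$. The difference is then
\[
 2\,(a_1+\cdots+a_k).
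\]
This equals $g-1$ for $k=1$ and is larger for $k>1$, because $a_2>0$ and $a_r\geq 0$. For a half-spin representation the difference is at least $a_1+\cdots+a_{r-1}-a_r$. By~\eqref{eq:table} this is at least $a_1+\cdots+a_{10}\geq (g-1)/2+9(g-3)/2>g-1$. \qed

\medskip

We can now control all the constituents of our convolution product.

\begin{prop} \label{prop:tensor}
Let $Q\subseteq P_Z$ and $A\subseteq P_E$ be simple summands, and consider an irreducible subrepresentation $W\subseteq V(Q)\otimes V(A)$ with $\dim W>1$. Then $W$ is stable under $h$, and one of the following two cases occurs.
\smallskip
\begin{enumerate}
\item[\em (a)] We have $\wid(W)=m+g$. \smallskip
\item[\em (b)] We have $\wid(W)=m+g-2$, and $(Z,D)$ is a theta pair.
\end{enumerate}
\end{prop}

{\em Proof.} By lemma~\ref{lem:cocharacter} the operator $h$ differs from $h_0$ by a scalar on the tensor product. So $W$ is stable under $h$, and all widths can be computed with $h_0$. Write $\frakg=\fraks\oplus\fraks'$, where $\fraks$ is the simple ideal attached to $A$, and accordingly
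\[
 V(Q) \;=\; V_1\otimes V_2
\]
for irreducible representations $V_1$ of $\fraks$ and $V_2$ of $\fraks'$. If $V_1$ is trivial, then $V(Q)\otimes V(A)$ is irreducible. Its width is $d+g-1=m+g$ by lemma~\ref{lem:width}, so we are in case {\em (a)}.

\medskip

Now suppose that $V_1$ is non-trivial. Lemmas~\ref{lem:width} and~\ref{lem:gap} then give
\[
 g-1 \;\geq\; d \;=\; \wid(V(Q)) \;\geq\; g-1.
\]
So $d=g-1$, and $V_1$ is the standard representation or its dual. By our assumptions $Z$ is then a smooth divisor with finite stabilizer, hence ample. Theorem~\ref{thm:LS} applies to it as well and shows that $\frakg$ acts on $V(Q)$ through a single simple ideal. Thus $V_2$ is trivial. Since $G$ is connected, $V(Q)$ is the twist of $V(A)$ or of its dual by a character of $G$. Characters correspond to skyscraper sheaves, so a comparison of supports shows that $[N]Z$ is a translate of $\pm[N]E$. Hence $Z$ is a translate of $\pm D$.

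\medskip

As a representation of $\fraks$, our $W$ is now one of the following: the non-trivial constituent of the symmetric square of the standard representation, the non-trivial constituent of its alternating square, or the adjoint representation of $\mathfrak{sl}_n$. In the first and the last case the width is $4a_1=2g-2=m+g$. For the alternating square it is
\[
 2\,(a_1+a_2) \;=\;
 \begin{cases}
 \; m+g & \textnormal{if $\chi>1$}, \\
 \; m+g-2 & \textnormal{if $\chi=1$},
 \end{cases}
\]
by~\eqref{eq:table}. Finally, if $\chi=1$, then $D$ is the preimage of a theta divisor. In particular $-D$ is a translate of $D$, so $(Z,D)$ is a theta pair. \qed

\medskip

\section{Variations of Hodge structures} \label{sec:vhs}

It remains to pass from the twisted cohomology of a variation of Hodge structures back to its stalks. For a subvariation $\bbW\subseteq \bbV$ the perverse sheaf $\IC(\bbW)$ underlies a direct summand of the Hodge module $\pH^0(Rs_*\delta_{Z\times E})$. So we get a subspace
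\[
 \Omega(\bbW) \;=\; V([N]_*\IC(\bbW)) \;\subseteq\; V(P_Z)\otimes V(P_E) \;=\; H^{m+g}(Z\times E,L)
\]
which is stable under both $G$ and $h$.

\begin{lem} \label{lem:range}
Suppose that $\bbW\neq 0$, and let $k$ be the largest integer such that the Hodge type $(k,m-k)$ occurs in $\bbW$. Then $\Omega(\bbW)$ is non-zero, contains no one-dimensional subrepresentation, and satisfies
\[
 \wid(\Omega(\bbW)) \;\leq\; 2k-m+g.
\]
\end{lem}

{\em Proof.} The space is non-zero by lemma~\ref{lem:clean}. All simple summands of $[N]_*\IC(\bbW)$ have support $X$, so none of them is a skyscraper sheaf. For the inequality, let $(\calM,F)$ be the filtered left $\mathcal{D}$-module underlying $\IC(\bbW)$. Having strict support $X$, it is torsion-free over $\calO_X$. Therefore $F_i\calM=0$ for $i<-k$, since this holds over $U$. The $p$-th graded piece of the de Rham complex has the terms
\[
 \Omega_X^j\otimes \mathrm{gr}^F_{j-p}\calM \quad\textnormal{for}\quad 0\leq j\leq g,
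\]
so it vanishes for $p>k+g$. The same holds after any unitary twist. Hence all Hodge types $(p,q)$ in $\Omega(\bbW)$ satisfy $p\leq k+g$, and by complex conjugation also $q\leq k+g$. Since $p+q=m+g$, we get $m-k\leq p\leq k+g$. \qed

\medskip

{\em Proof of theorem~\ref{thm:level}.} By lemma~\ref{lem:spread} there is a non-zero subvariation $\bbW\subseteq\bbV$ with the same Hodge types as $H$. Define $k$ as in lemma~\ref{lem:range}. For suitable simple summands $Q\subseteq P_Z$ and $A\subseteq P_E$ the projection
\[
 \Omega(\bbW) \;\longrightarrow\; V(Q)\otimes V(A)
\]
is non-zero. It commutes with $G$ and $h$, and its image contains an irreducible subrepresentation $W$ of dimension greater than one. Hence
\[
 \wid(W) \;\leq\; \wid(\Omega(\bbW)) \;\leq\; 2k-m+g.
\]
In case {\em (a)} of proposition~\ref{prop:tensor} this gives $k=m$. In case {\em (b)}, which only occurs for theta pairs, it gives $k\geq m-1$. \qed

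\medskip

{\em Proof of theorem~\ref{thm:NL}.} A non-zero Hodge class spans a Hodge substructure of type $(m/2,m/2)$. Since $m\geq 1$, theorem~\ref{thm:level} shows that this is only possible for a theta pair with $m=2$, and then $g=4$. Conversely, for a smooth theta divisor $\Theta$ on an abelian fourfold the vanishing cohomology of $\Theta\cap\Theta_x$ contains a Hodge substructure of type $(1,1)$ and rank six~\cite[sect.~3]{Kr}. Its pull-back under an isogeny gives non-zero Hodge classes in the vanishing cohomology of any theta pair with $g=4$. \qed

\medskip

{\em Proof of corollary~\ref{cor:pic}.} By the weak Lefschetz theorem the restriction map is an isomorphism on $\Pic^0$, and $H^2(Z,\bbZ)\to H^2(Y_x,\bbZ)$ is injective with torsion-free cokernel. By theorem~\ref{thm:NL} some positive multiple of any given divisor class on $Y_x$ lies in the image of this last map. So the class itself lies in the image, and its preimage has type $(1,1)$ by injectivity. We conclude by the Lefschetz theorem on $(1,1)$-classes. \qed

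\medskip

\section{The difference morphism} \label{sec:diff}

This section does not depend on the previous ones. Let $C$ be a smooth projective non-hyperelliptic curve of genus $g=a+b\geq 3$, with $a,b\geq 1$. By the Poincar\'e formula the difference morphism
\[
 \varphi: \quad C_a\times C_b \;\longrightarrow\; J\;=\;\Pic^{a-b}(C), \quad (A,B)\;\mapsto\; \calO_C(A-B)
\]
is generically finite of degree $\tbinom{g}{a}>1$. It is surjective on fundamental groups. Choose an open subset $J^\circ\subseteq J$ with complement of codimension at least two such that $\varphi$ is finite over $J^\circ$ and the divisors $A$ and $B$ are disjoint whenever $\varphi(A,B)\in J^\circ$. This is possible because the pairs with a common point have an image of dimension at most $g-2$.

\medskip

We will use two classical facts~\cite[ch.~III]{ACGH}. The monodromy group of the points $p_1,\dots,p_{2g-2}$ of a general canonical divisor is the full symmetric group, and any $g-1$ of these points are linearly independent in the canonical embedding.

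\begin{lem} \label{lem:transposition}
Over $J^\circ$ the branch locus of $\varphi$ is an irreducible divisor, and the local monodromy around it is a transposition.
\end{lem}

{\em Proof.} At a pair of disjoint divisors the sum $C_a\times C_b\to C_g$ is \'etale, and the differential of $\varphi$ agrees with that of the Abel-Jacobi map of $C_g$ up to a sign on a direct summand of the tangent space. The ramification divisor of the Abel-Jacobi map of $C_g$ is the reduced divisor of special divisors. So over $J^\circ$ the ramification divisor $R$ of $\varphi$ is reduced and consists of the pairs for which $A+B$ lies in a canonical divisor. It is non-empty, since otherwise $\varphi$ would not be surjective on fundamental groups. The incidence variety
\[
 \bigl\{\, (A,B,K)\in C_a\times C_b\times |\omega_C| \;\big|\; A+B\leq K \,\bigr\}
\]
is finite and flat over $|\omega_C|$. By the two facts above it is irreducible and birational to $R$. Hence $R$ and $\varphi(R)$ are irreducible, and the ramification index along $R$ is two.

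\medskip

It remains to see that $R\to\varphi(R)$ is birational. For a general point $(A,B,K)$ of the incidence variety, a differential form with divisor $K$ annihilates the image of $d\varphi$. So it spans the conormal line to $\varphi(R)$ at $\varphi(A,B)$. Two distinct points of $R$ over a general point of $\varphi(R)$ would therefore lie in the same general canonical divisor $K=p_1+\cdots+p_{2g-2}$. They would give a linear equivalence
\[
 \sum_i n_i\,p_i \;\sim\; 0 \quad\textnormal{with}\quad \sum_i n_i\;=\;0 \quad\textnormal{and}\quad |n_i|\;\leq\; 2,
\]
where not all $n_i$ vanish. As there are only finitely many such coefficient vectors and $K$ is general, the relation persists under monodromy. Pick $i,j$ with $n_i\neq n_j$ and subtract from the relation its image under the transposition of $p_i$ and $p_j$. This shows that $p_i-p_j$ is torsion of order at most four. But $(p_i,p_j)$ is a general point of $C\times C$, a contradiction. \qed

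\medskip

{\em Proof of theorem~\ref{thm:diff}.} Let $\Gamma$ be the fundamental group of the complement of the branch divisor in $J^\circ$. The kernel $\Gamma_0$ of the epimorphism $\Gamma\to\pi_1(J)$ is generated by the conjugates of a small loop around this divisor, and these act by transpositions on a general fibre of $\varphi$ by lemma~\ref{lem:transposition}. The group $\Gamma$ acts transitively on the fibre. The stabilizer of a point is the fundamental group of a Zariski-open dense subset of $C_a\times C_b$, so it surjects onto $\pi_1(J)$. Hence already $\Gamma_0$ acts transitively. A transitive permutation group that is generated by transpositions is the full symmetric group. \qed

\medskip

\end{document}
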